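\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\rbar}{{\overline{r}}}
\newcommand{\rhobar}{{\overline{\rho}}}
\newcommand{\iotabar}{{\overline{\iota}}}
\newcommand{\slot}{{\,\cdot\,}}
\newcommand{\Vr}{V_{\mathrm{rig}}}
\newcommand{\Vf}{V_{\mathrm{flex}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\vNMor}{vNMor}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
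\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Loop parameters and the range of the index\\ for inclusions with arbitrary centers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\N\subset\M$ be a finite index inclusion of von Neumann algebras with separable preduals and arbitrary centers. By a theorem of Giorgetti, its finite index conditional expectations are given by solutions of the conjugate equations. We determine exactly which loop parameters these solutions can have, and hence which elements of $Z(\M)$ are indices. The answer is expressed through a canonical operator $D:L^2(Z(\N))\to L^2(Z(\M))$, which is additive and multiplicative and is defined in the generality of 2-$W^*$-categories. The minimal index equals $\|D\|^2$. A connected inclusion has a minimal expectation with scalar index unless it belongs to one explicitly described family, and this family is not empty. We also show that the indices of the iterated dual expectations need not converge.
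\end{abstract}

\tableofcontents

\section{Introduction}

The index of a subfactor \cite{Jon83} was extended by Kosaki \cite{Kos86} to an invariant $\Ind(E)$ of a normal faithful conditional expectation $E:\M\to\N$. For a finite index subfactor, exactly one expectation has the smallest index \cite{Hia88}, \cite{Lon89}, \cite{Hav90}. Longo \cite{Lon90} related expectations to solutions $r,\rbar$ of the conjugate equations. In this language the minimal expectation corresponds to the standard solution \cite{LoRo97}, whose loop parameters $r^*r$ and $\rbar^*\rbar$ both equal the square root of the minimal index.

Beyond factors, $\Ind(E)$ lies in the center $Z(\M)$ \cite{BDH88}, and the minimal index is $[\M:\N]_0:=\inf_E\|\Ind(E)\|$. Call the inclusion connected if $Z(\N)\cap Z(\M)=\CC$. If it is connected and the centers are finite-dimensional, the minimal expectation is unique and has scalar index \cite{Hav90}, \cite{Ter92}. Giorgetti and Longo \cite{GiLo19} described it by an additive and multiplicative matrix dimension, whose squared norm is $[\M:\N]_0$, and constructed the corresponding standard solutions. Jolissaint \cite{Jol91} showed that the infimum is attained for arbitrary centers. Fidaleo and Isola \cite{FiIs96} analyzed atomic centers, where uniqueness can fail. Zito \cite{Zit07} studied standard solutions for non-simple units under additional hypotheses.

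The main theorem of \cite{Gio22} extends Longo's correspondence to arbitrary centers: finite index expectations are described by solutions of the conjugate equations, and the index is a double loop. It does not say which values the loops take, and the minimal expectation is identified there only for finite-dimensional centers \cite[Cor.~6.12, Rmk.~6.13]{Gio22}. Finding a categorical theory of minimal index for infinite atomic centers, and a replacement of the matrix dimension for diffuse centers, are Problems 4.2 and 4.3 of \cite{Gio19}.

Here we complete that correspondence by determining all possible loop parameters, with no condition on the centers (Theorem \ref{thm:main}). The first ingredient is a canonical bounded operator $D:L^2(Z(\N))\to L^2(Z(\M))$, which is additive and multiplicative (Theorem \ref{thm:D}). It is the weighted adjacency operator of a measured bipartite graph. The second is a projection $z\in Z(\N)\cap Z(\M)$, which cuts out the components of this graph that are finite trees, or two-ended trees in which no end can be chosen measurably. For positive invertible $c\in Z(\M)$ we obtain (Corollary \ref{cor:index})
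\[
c=\Ind(E)\ \text{for some } E
\quad\Longleftrightarrow\quad
DD^*\le c,\ \text{and $cz$ cannot be lowered subject to this inequality.}
\]
The last condition is equivalent to a recurrence property of the trees in question. In particular $[\M:\N]_0=\|D\|^2$.

One would like to conclude that every connected inclusion has a solution with both loops equal to the scalar $\|D\|$, as in \cite{LoRo97}, \cite{GiLo19}. This holds except for transient two-ended trees without a measurable choice of end (Corollary \ref{cor:scalar}). The exception does occur: there is a connected inclusion of minimal index $5$ for which no expectation has scalar index (Theorem \ref{thm:example}). For atomic centers our statements on minimal and scalar indices overlap with \cite{FiIs96}, and we claim no novelty for that special case. As in \cite{Gio22}, all von Neumann algebras have separable predual.

The sections proceed as follows. In Section \ref{sec:balanced}, we construct a canonical solution of the conjugate equations in a 2-$W^*$-category and parametrize all the others by it. In Section \ref{sec:D}, we introduce the graph and the operator $D$.

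In Section \ref{sec:labelings}, we turn the problem of prescribing the loops into a labeling problem on the graph, and we solve the latter. In Section \ref{sec:main}, we deduce the main theorem and its consequences for expectations.

In Section \ref{sec:examples}, we give examples. In Section \ref{sec:iterated}, we answer in the negative the question of \cite[Sec.~4]{Gio22} on the convergence of the indices of iterated dual expectations.

\section{Balanced solutions of the conjugate equations}\label{sec:balanced}

Let $\C$ be a strict 2-$W^*$-category: a 2-$C^*$-category whose 2-morphism spaces have preduals, here assumed separable, and in which $\otimes$ is separately normal. Our conventions are those of \cite[Sec.~2]{Gio22}. The main example is the 2-category $\vNMor$ of von Neumann algebras, normal unital injective homomorphisms and intertwiners.

Fix a non-zero 1-morphism $\rho:X\to Y$ with a conjugate $\rhobar$. A \textbf{solution} is a pair $r:\id_X\Rightarrow\rhobar\otimes\rho$, $\rbar:\id_Y\Rightarrow\rho\otimes\rhobar$ such that
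\[
(\rbar^*\otimes 1_\rho)(1_\rho\otimes r)=1_\rho,\qquad (r^*\otimes 1_\rhobar)(1_\rhobar\otimes\rbar)=1_\rhobar .
\]
Its \textbf{loop parameters} are $r^*r\in Z_X:=\End(\id_X)$ and $\rbar^*\rbar\in Z_Y:=\End(\id_Y)$. The abelian von Neumann algebras $Z_X$ and $Z_Y$ act centrally on $P:=\End(\rho)$, by $ax:=x\otimes a$ for $a\in Z_X$ and $bx:=b\otimes x$ for $b\in Z_Y$. We regard them as two separate algebras even if $X=Y$. A solution defines normal positive maps
\[
\varphi(x):=r^*(1_\rhobar\otimes x)r\in Z_X,\qquad \psi(x):=\rbar^*(x\otimes 1_\rhobar)\rbar\in Z_Y,\qquad x\in P,
\]
which are $Z_X$-linear and $Z_Y$-linear, respectively. We use three standard facts \cite[Sec.~2]{LoRo97}, \cite[Sec.~1]{Zit07}.
\begin{itemize}
\item[(F1)] The solutions are exactly the pairs $r_g:=(1\otimes g)r$, $\rbar_g:=((g^*)^{-1}\otimes 1)\rbar$ with $g\in P$ invertible. Their maps are $\varphi_g=\varphi(g^*\slot g)$ and $\psi_g=\psi(g^{-1}\slot(g^*)^{-1})$.
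\item[(F2)] With $C:=\max(\|r\|^2,\|\rbar\|^2)$, every $x\in P_+$ satisfies $x\le C\varphi(x)1_\rho$ and $x\le C\psi(x)1_\rho$. In particular $\varphi$ and $\psi$ are faithful.
\item[(F3)] There is a linear anti-multiplicative bijection $x\mapsto x^\vee$ of $P$ onto $\End(\rhobar)$ with $(1\otimes x)r=(x^\vee\otimes1)r$ and $\rbar^*(x\otimes1)=\rbar^*(1\otimes x^\vee)$.
\end{itemize}

For a projection $p\in P$, let $s_X(p)$ be the smallest projection $a\in Z_X$ with $ap=p$, and define $s_Y(p)\in Z_Y$ likewise. Multiplication by $p$ is an isomorphism of $Z_Xs_X(p)$ onto $Z_Xp$. If $a$ is the spectral projection of $\varphi(p)$ for $[0,\varepsilon]$, with $\varepsilon<1/C$, then $\|ap\|<1$ by (F2), so $ap=0$. Hence $C^{-1}s_X(p)\le\varphi(p)\le Cs_X(p)$, and similarly for $\psi$. For mutually orthogonal projections $p_j$ it follows that
\begin{equation}\label{eq:degree}
\sum_j s_X(p_j)\le C^2,\qquad \sum_j s_Y(p_j)\le C^2 .
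\end{equation}

\begin{defi}
A projection $p\in P$ is \textbf{thin} if $Z_Xp=Z_Yp$. It is \textbf{elementary} if $pPp=Z_Xp=Z_Yp$.
\end{defi}

Both properties pass to subprojections.

\begin{lem}\label{lem:elementary}
Every projection in $P$ is a countable orthogonal sum of elementary projections. The algebra $P$ is a direct sum of algebras of type $I_n$ with $n\le C^2$.
\end{lem}

\begin{proof}
Let $q\neq0$ be a projection. By \eqref{eq:degree} there is a largest $n$ for which $q$ dominates non-zero orthogonal projections $q_1,\dots,q_n$ with the same $s_X$. Let $p\le q_1$ be a projection and put $a:=s_X(p)s_X(q_1-p)$. The $n+1$ projections $ap$, $a(q_1-p)$, $aq_2,\dots,aq_n$ all have support $a$, so $a=0$ and $p=s_X(p)q_1$. Thus $q_1Pq_1=Z_Xq_1$. The same argument for $Y$, applied to $q_1$, gives a non-zero elementary projection below $q$. A maximal orthogonal family proves the first claim.

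Elementary projections are abelian, so $P$ is of type $I$. Equivalent projections have the same $s_X$, so \eqref{eq:degree} gives the bound on $n$.
\end{proof}

\begin{lem}\label{lem:tracial}
There is a solution for which $\varphi$ is tracial. For every such solution, $x\mapsto x^\vee$ preserves adjoints and $\psi$ is tracial.
\end{lem}

\begin{proof}
Let $T$ be the center-valued trace of $P$ and put $\varphi_0:=\varphi\circ T$. For $x\ge0$ we have $x\le C^2T(x)$ by Lemma \ref{lem:elementary}, and $T(x)\le C\varphi(x)1_\rho$ by (F2). Hence $C^{-2}\varphi_0\le\varphi\le C^2\varphi_0$. Let $\mu$ be a normal faithful state on $Z_X$. The density $h\in P$ of $\mu\circ\varphi$ with respect to the trace $\mu\circ\varphi_0$ is then positive and invertible. By $Z_X$-linearity, $\varphi=\varphi_0(h\slot)$. So $\varphi_g=\varphi_0$ for $g=h^{-1/2}$.

Now let $\varphi$ be tracial, let $x\in P$, and put $u:=(x^\vee)^*-(x^*)^\vee$. By (F3), for every $y\in P$,
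\[
r^*(u\otimes y)r=\varphi(x^*y)-\varphi(yx^*)=0 .
\]
If $y^\vee=u^*$, the left side equals $r^*(uu^*\otimes1)r=\varphi(y^*y)$. Thus $y=0$ and $u=0$. Taking adjoints in (F3) now gives $(x\otimes1)\rbar=(1\otimes x^\vee)\rbar$. Therefore $\psi(xy)=\rbar^*(y\otimes x^\vee)\rbar=\psi(yx)$.
\end{proof}

\begin{defi}
A solution is \textbf{balanced} if $\varphi$ is tracial and $\varphi(p)p=\psi(p)p$ for every elementary projection $p$.
\end{defi}

For finite-dimensional $Z_X$ and $Z_Y$, these are the normalized duals of \cite{BDH14}, see also \cite{Pen20}.

\begin{prop}\label{prop:balanced}
There are a balanced solution and an element $d\ge1$ of $Z(P)$ such that $\varphi(p)p=\psi(p)p=dp$ for every elementary $p$.
\end{prop}

\begin{proof}
Start with $\varphi$ and $\psi$ tracial. Let $p,q$ be elementary, and let $y$ be the product of their central supports in $P$. Write $py=ap$ with $a\in Z_X$ a projection. Then $\varphi(py)=a\varphi(p)$, so $\varphi(py)py=\varphi(p)py$. Since $py$ has central support $y$, we get $\varphi(py)y=\varphi(p)y$. The same holds for $q$. The abelian projections $py$ and $qy$ have the same central support, so they are equivalent, and we conclude that $\varphi(p)y=\varphi(q)y$.

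Consequently there is $\alpha\in Z(P)$, with $C^{-1}\le\alpha\le C$, such that $\varphi(p)p=\alpha p$ for every elementary $p$. Let $\beta$ be the analogous element for $\psi$. If $g\in Z(P)$ is positive and invertible, then $gp\in Z_Xp=Z_Yp$. So passing to $(r_g,\rbar_g)$ replaces $\alpha,\beta$ by $g^2\alpha,g^{-2}\beta$. Take $g:=(\beta/\alpha)^{1/4}$ and $d:=(\alpha\beta)^{1/2}$.

For this solution and non-zero elementary $p$, the identity $p=(\rbar^*\otimes1)(p\otimes1\otimes p)(1\otimes r)$ gives $1\le\|\psi(p)\|^{1/2}\|\varphi(p)\|^{1/2}=\|dp\|$. Hence $d\ge1$.
\end{proof}

From now on $r,\rbar,\varphi,\psi$ refer to this balanced solution, and arbitrary solutions are written $(r',\rbar')$. To $(r_g,\rbar_g)$ we attach the \textbf{parameter} $h:=gg^*$. By traciality,
\begin{equation}\label{eq:param}
\varphi_g=\varphi(h\slot),\qquad \psi_g=\psi(h^{-1}\slot),\qquad r_g^*r_g=\varphi(h),\qquad \rbar_g^{\,*}\rbar_g=\psi(h^{-1}).
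\end{equation}
Two solutions have the same parameter if and only if they differ by a unitary of $\End(\rhobar)$. Indeed, for unitary $v\in P$ we have $r_{gv}=(v^\vee\otimes1)r_g$ and $\rbar_{gv}=(1\otimes v^\vee)\rbar_g$, with $v^\vee$ unitary. Conversely, such a change does not affect $\varphi_g$, which determines $h$.

\begin{lem}\label{lem:criterion}
Let $\{q_j\}$ be a partition of unity into thin projections. For a solution with maps $\varphi',\psi'$ and parameter $h$, the following are equivalent:
\begin{itemize}
\item[$(i)$] It is balanced.
\item[$(ii)$] $\varphi'(q_iPq_j)=0$ for $i\ne j$, and $\varphi'(x)q_j=\psi'(x)q_j$ for $x\in q_jPq_j$.
\item[$(iii)$] $h=1$.
\end{itemize}
In particular, the balanced solution is unique up to a unitary of $\End(\rhobar)$.
\end{lem}

\begin{proof}
$(i)\Rightarrow(ii)$. The first condition follows from traciality. For the second, split $q_j$ into elementary projections. By traciality and normality we may assume that $x\in pPp$ with $p\le q_j$ elementary. Then $\varphi'(x)p=\psi'(x)p$, by linearity over $Z_X$ and $Z_Y$. Put $A:=Z_Xq_j=Z_Yq_j$. The smallest projection of $A$ dominating $p$ is $f=s_X(p)q_j=s_Y(p)q_j$. Both $\varphi'(x)q_j$ and $\psi'(x)q_j$ lie in $Af$, on which multiplication by $p$ is injective. So they coincide.

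$(ii)\Rightarrow(iii)$. By \eqref{eq:param} and faithfulness, the first condition says that $h$ commutes with every $q_j$. The second condition, which also holds for $\varphi,\psi$, gives
\[
\varphi(hx)q_j=\psi(h^{-1}x)q_j=\varphi(h^{-1}x)q_j,\qquad x\in q_jPq_j .
\]
For $x=(h-h^{-1})q_j$ we get $\varphi(x^2)q_j=0$, so $x=0$ by (F2). Hence $h=1$.

$(iii)\Rightarrow(i)$ follows from \eqref{eq:param}.
\end{proof}

\section{The dimension operator}\label{sec:D}

In this section, we attach a measured graph to $\rho$ and show that its adjacency operator is canonical. Write $Z_X=L^\infty(V_X,\mu)$ and $Z_Y=L^\infty(V_Y,\nu)$, with standard probability spaces. Fix a partition of unity $\{p_j\}$ into elementary projections, and let $s_X(p_j)=1_{A_j}$ and $s_Y(p_j)=1_{B_j}$. After modifying $A_j$ and $B_j$ by null sets, the isomorphism $L^\infty(A_j)\cong p_jPp_j\cong L^\infty(B_j)$ is induced by a non-singular Borel isomorphism $\theta_j:A_j\to B_j$.

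\begin{defi}
The \textbf{graph} of $\rho$ has vertex set $V:=V_X\sqcup V_Y$ and edge set $\Gamma:=\bigsqcup_jA_j$. The edge $e=(j,v)$ has endpoints $e_X:=v$ and $e_Y:=\theta_j(v)$, and weight $d_e$.
\end{defi}

Here $d$ is viewed as a function on $\Gamma$, through $Z(P)\subset Q:=\bigoplus_jp_jPp_j=L^\infty(\Gamma)$. Parallel edges are allowed. A set of vertices is \emph{invariant} if it is a union of connected components. Every null set lies in an invariant null set, and we discard such sets freely. By \eqref{eq:degree} the degrees are bounded. For $x\in Q$ we have
\begin{equation}\label{eq:sums}
\varphi(x)(v)=\sum_{e:\,e_X=v}d_ex_e,\qquad \psi(x)(w)=\sum_{e:\,e_Y=w}d_ex_e .
\end{equation}
For positive invertible $h\in P$, put $h_Q:=\sum_jp_jhp_j$. Operator convexity of the inverse gives $(h_Q)^{-1}\le(h^{-1})_Q$. So, by traciality,
\begin{equation}\label{eq:compress}
\varphi(h_Q)=\varphi(h),\qquad \psi((h_Q)^{-1})\le\psi(h^{-1}).
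\end{equation}

Let $\tilde\mu$ and $\tilde\nu$ be the measures on $\Gamma$ that restrict to $\mu$ and to $\nu\circ\theta_j$ on each $A_j$. They are equivalent, and we put $\delta:=d\tilde\mu/d\tilde\nu$. Identify the standard forms $L^2(Z_X)$ and $L^2(Z_Y)$ with $L^2(V_X,\mu)$ and $L^2(V_Y,\nu)$.

\begin{defi}
The \textbf{dimension operator} $D=D_\rho:L^2(Z_X)\to L^2(Z_Y)$ is given by
\[
(D\xi)(w):=\sum_{e:\,e_Y=w}d_e\,\delta_e^{1/2}\,\xi(e_X).
\]
\end{defi}

\begin{thm}\label{thm:D}
The operator $D_\rho$ is bounded and preserves positivity. For positive vectors $\xi\in L^2(Z_X)$ and $\eta\in L^2(Z_Y)$,
\begin{equation}\label{eq:var}
2\langle D_\rho\xi,\eta\rangle=\inf_{(r',\rbar')}\Big(\langle r'^*r'\xi,\xi\rangle+\langle\rbar'^*\rbar'\eta,\eta\rangle\Big),
\end{equation}
where the infimum runs over all solutions. In particular $D_\rho$ depends only on $\rho$. Direct sums and products of balanced solutions are balanced, and
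\[
D_{\id}=1,\qquad D_\rhobar=D_\rho^*,\qquad D_{\rho_1\oplus\rho_2}=D_{\rho_1}+D_{\rho_2},\qquad D_{\sigma\otimes\rho}=D_\sigma D_\rho .
\]
\end{thm}

\begin{proof}
By \eqref{eq:compress} it suffices to take the infimum over parameters $h\in Q$. For these, \eqref{eq:sums} shows that the quantity to be minimized is
\[
\int_\Gamma d_e\big(h_e\,\delta_e\,\xi(e_X)^2+h_e^{-1}\eta(e_Y)^2\big)\,d\tilde\nu\ \ge\ 2\int_\Gamma d_e\,\delta_e^{1/2}\xi(e_X)\eta(e_Y)\,d\tilde\nu=2\langle D\xi,\eta\rangle .
\]
The choice $h=1$ shows that $D$ is bounded. Let $h^{(n)}$ be the truncation of $\eta(e_Y)/(\delta_e^{1/2}\xi(e_X))$ to $[1/n,n]$, with $0/0:=1$. Along $h^{(n)}$ the left integrand decreases to the right one, which proves \eqref{eq:var}. Any two conjugates of $\rho$ are unitarily isomorphic, so the right side of \eqref{eq:var} depends only on $\rho$. Its symmetry gives $D_\rhobar=D_\rho^*$, and $D_{\id}=1$ is clear.

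For thin $q$, let $\vartheta_q:Z_Xs_X(q)\to Z_Ys_Y(q)$ be the isomorphism defined by $aq=\vartheta_q(a)q$. Let $U_q:L^2(Z_X)\to L^2(Z_Y)$ be its standard implementation, a partial isometry. By definition $D=\sum_jU_{p_j}\varphi(p_j)$. For $p\le q$ we have $U_p=U_qs_X(p)$. Refining into elementary projections, we obtain for every partition of unity $\{q_j\}$ into thin projections
\begin{equation}\label{eq:thinsum}
D=\sum_jU_{q_j}\varphi(q_j).
\end{equation}
On positive vectors this sum converges monotonically, hence in norm.

For direct sums we may pass to the additive completion of $\C$. Let $v_i:\rho_i\Rightarrow\rho_1\oplus\rho_2$ be the canonical isometries. The sum of the balanced solutions has maps $\sum_i\varphi_{\rho_i}(v_i^*\slot v_i)$ and $\sum_i\psi_{\rho_i}(v_i^*\slot v_i)$. It satisfies Lemma \ref{lem:criterion}$(ii)$ for the union of thin partitions of $\rho_1$ and $\rho_2$. Additivity then follows from \eqref{eq:thinsum}.

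Let $\sigma:Y\to W$ have a conjugate. The product of the balanced solutions is the pair $(1\otimes r_\sigma\otimes1)r_\rho$, $(1\otimes\rbar_\rho\otimes1)\rbar_\sigma$. Its maps are $\varphi'=\varphi_\rho\circ L$ and $\psi'=\psi_\sigma\circ R$, where
\[
Lx:=(r_\sigma^*\otimes1_\rho)(1\otimes x)(r_\sigma\otimes1_\rho),\qquad
Rx:=(1_\sigma\otimes\rbar_\rho^*)(x\otimes1)(1_\sigma\otimes\rbar_\rho).
\]
Note that
\[
\psi_\rho(Lx)=(r_\sigma\otimes\rbar_\rho)^*(1\otimes x\otimes1)(r_\sigma\otimes\rbar_\rho)=\varphi_\sigma(Rx).
\]
Let $p,p'$ belong to a thin partition for $\rho$, and $q,q'$ to one for $\sigma$. The projections $q\otimes p$ sum to $1$. They are thin, because $q\otimes p\otimes Z_X=q\otimes Z_Y\otimes p=Z_W\otimes q\otimes p$.

We check Lemma \ref{lem:criterion}$(ii)$. The element $\varphi'((q\otimes p)x(q'\otimes p'))$ vanishes if $p\ne p'$, since $L$ is $\End(\rho)$-bimodular and $\varphi_\rho$ is tracial. It vanishes if $q\ne q'$, since $(1\otimes q)r_\sigma=(q^\vee\otimes1)r_\sigma$ and $q^\vee,q'^\vee$ are orthogonal projections. If $x$ lies in the corner of $q\otimes p$, then $Lx$ and $Rx$ lie in the corners of $p$ and $q$. Applying Lemma \ref{lem:criterion} to $\rho$ and to $\sigma$, we get
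\[
q\otimes p\otimes\varphi'(x)=q\otimes\psi_\rho(Lx)\otimes p=q\otimes\varphi_\sigma(Rx)\otimes p=\psi'(x)\otimes q\otimes p .
\]
So the product solution is balanced.

Finally, $\varphi'(q\otimes p)=\varphi_\rho(\varphi_\sigma(q)\otimes p)=\vartheta_p^{-1}\big(\varphi_\sigma(q)s_Y(p)\big)\varphi_\rho(p)$. On the support of this element, $\vartheta_{q\otimes p}=\vartheta_q\circ\vartheta_p$. Hence
\[
U_{q\otimes p}\,\varphi'(q\otimes p)=U_q\,\varphi_\sigma(q)\,U_p\,\varphi_\rho(p).
\]
Summing over $p$ and $q$ gives $D_{\sigma\otimes\rho}=D_\sigma D_\rho$.
\end{proof}

\begin{rmk}
If $Z_X$ and $Z_Y$ are atomic, the edges are the irreducible summands of $\rho$, counted with multiplicity, and $d_e$ is their dimension. In the orthonormal bases given by the atoms, the entry of $D$ at $(w,v)$ is the sum of $d_e$ over the edges joining $v$ and $w$. For finite-dimensional centers this is the matrix dimension of \cite{GiLo19}. Formula \eqref{eq:var} has the form of Alberti's variational formula for the transition probability \cite{Alb83}.
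\end{rmk}

\section{Labelings of the graph}\label{sec:labelings}

Fix positive invertible elements $a\in Z_X$ and $b\in Z_Y$, and put
\begin{equation}\label{eq:k}
k_e:=\frac{d_e}{\sqrt{a(e_X)\,b(e_Y)}} .
\end{equation}
We write $e\ni v$ if $v$ is an endpoint of $e$, and we then denote the other endpoint by $v'$.

\begin{defi}
A \textbf{labeling} is a Borel function $\lambda(v,e)>0$, defined for $e\ni v$, such that $\lambda(e_X,e)\lambda(e_Y,e)=k_e^2$. It is \textbf{subnormal} if $\sum_{e\ni v}\lambda(v,e)\le1$ for almost all $v$. It is \textbf{normal} on a set of vertices if equality holds almost everywhere on that set.
\end{defi}

The terminology is borrowed from Lu and Man \cite{LuMa16}, who use such labelings to compute spectral radii of finite hypergraphs. Subnormal labels lie between $\inf k^2>0$ and $1$. Therefore, by \eqref{eq:sums}, the formulas
\begin{equation}\label{eq:dictionary}
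\lambda(e_X,e)=\frac{d_eh_e}{a(e_X)},\qquad\lambda(e_Y,e)=\frac{d_e}{h_e\,b(e_Y)}
\end{equation}
identify subnormal labelings with parameters $h\in Q$ such that $\varphi(h)\le a$ and $\psi(h^{-1})\le b$. Normality corresponds to equality. The following is a form of the Schur test and its converse, cf.\ \cite{Gag65}.

\begin{prop}\label{prop:schur}
The following are equivalent:
\begin{itemize}
\item[$(i)$] Some solution satisfies $r'^*r'\le a$ and $\rbar'^*\rbar'\le b$.
\item[$(ii)$] $Da^{-1}D^*\le b$ as operators on $L^2(Z_Y)$.
\item[$(iii)$] There is a subnormal labeling.
\end{itemize}
In particular, the minimum of $\|r'\|\,\|\rbar'\|$ over all solutions exists and equals $\|D\|$.
\end{prop}

\begin{proof}
Put $K:=b^{-1/2}Da^{-1/2}$, so that $(ii)$ means $\|K\|\le1$. If $(i)$ holds, then \eqref{eq:var} gives $2|\langle K\xi,\eta\rangle|\le2\langle K|\xi|,|\eta|\rangle\le\|\xi\|^2+\|\eta\|^2$, hence $(ii)$. By \eqref{eq:dictionary}, $(iii)$ implies $(i)$.

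Assume $(ii)$. The operator $S:=\left(\begin{smallmatrix}0&K^*\\K&0\end{smallmatrix}\right)$ is a contraction on $L^2(V)$. It acts by $(Su)(v)=\sum_{e\ni v}k(v,e)u(v')$, where $k(e_X,e):=k_e\delta_e^{-1/2}$ and $k(e_Y,e):=k_e\delta_e^{1/2}$. For $0<t<1$, the function $u:=\sum_{n\ge0}t^nS^n1\in L^2(V)$ satisfies $u\ge1$ and $tSu\le u$. Put
\[
\lambda_t(v,e):=t\,k(v,e)\,u(v')/u(v).
\]
These numbers sum to at most $1$ at each vertex, and their product on the edge $e$ is $t^2k_e^2$. Thus $\varepsilon\lambda_t(e_X,e)+\varepsilon^{-1}\lambda_t(e_Y,e)\ge2tk_e$ for all rational $\varepsilon>0$.

Let $\lambda$ be a weak$^*$ limit point of $\lambda_t$ in $L^\infty(\Gamma)^2$ as $t\to1$. The linear inequalities pass to the limit. So the vertex sums of $\lambda$ are at most $1$, and $\lambda(e_X,e)\lambda(e_Y,e)\ge k_e^2$. Lowering $\lambda(e_Y,e)$ until equality holds gives a subnormal labeling.

For the last statement, take $a$ and $b$ scalar.
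\end{proof}

Whether a subnormal labeling can be made normal depends on the existence of a measurable orientation without sinks. We use this notion in the following form.

\begin{defi}
An \textbf{exit map} on a Borel set $W\subset V$ is an injective Borel map $o:W\to\Gamma$ such that, for every $v\in W$, the edge $o(v)$ joins $v$ to a vertex of $W$. The \textbf{flexible part} $\Vf$ is the largest invariant Borel set, up to null sets, that carries an exit map. Its complement is the \textbf{rigid part} $\Vr$.
\end{defi}

The largest set exists because the property is stable under countable unions of invariant sets. Fix a Borel linear order on $\Gamma$, to choose among finitely many edges. An exit map on $W$ extends to the union of the components meeting $W$: send each $v\notin W$ to the first edge leading closer to $W$. Thus \emph{every Borel set carrying an exit map is contained in $\Vf$}, up to a null set.

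Let $T_0$ be the union of the components that are finite trees, and $T_2$ the union of those that are trees with exactly two ends. Here two parallel edges count as a cycle. Let $O\subset T_2$ be the largest invariant Borel set, up to null sets, on which one end of each component can be chosen in a Borel way.

\begin{lem}\label{lem:geometry}
Up to null sets, $\Vr=T_0\cup(T_2\setminus O)$.
\end{lem}

\begin{proof}
Consider first the components containing a cycle, and in each of them the cycles of minimal length. Declare two such cycles adjacent if they share a vertex. This is a locally finite Borel graph, so it has a Borel maximal independent set \cite[Sec.~4]{KST99}. Orienting the chosen cycles gives an exit map on a set that meets each of these components.

For infinite trees outside $T_2$ we use \cite[Thm.~1.5]{CMT16}. It states that a locally finite acyclic Borel graph, none of whose components has $0$ or $2$ ends, admits on a conull set a Borel function $f$ which sends each vertex to a neighbor and has no infinite backward orbit. In particular $f(f(v))\ne v$, so $v\mapsto\{v,f(v)\}$ is an exit map. On $O$, let each vertex exit towards the chosen end. This proves the inclusion $\subset$.

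A finite tree has fewer edges than vertices, so it carries no exit map. A two-ended tree consists of a bi-infinite line with finite trees attached. Given an exit map, a path that follows the exits never backtracks. Hence the vertices of the line exit along the line. Either they all exit in the same direction, which selects an end, or there is a unique edge $e$ of the line from which they all move away. In the latter case select the end on the side of $e_X$. This choice is Borel, so $\Vf\cap T_2\subset O$.
\end{proof}

\begin{lem}\label{lem:fill}
Every subnormal labeling can be modified over $\Vf$ so that it becomes normal on $\Vf$.
\end{lem}

\begin{proof}
Let $\lambda$ be subnormal, and let $o$ be an exit map on $\Vf$. For a Borel function $x:\Vf\to(0,1]$, define a labeling $\lambda_x$ as follows. On the edge $e=o(v)$ put $\lambda_x(v,e):=x(v)$ and $\lambda_x(v',e):=k_e^2/x(v)$. On all other edges keep $\lambda$. This is well defined because $o$ is injective. Set
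\[
\Phi(x)(v):=1-\sum_{e\ni v,\ e\ne o(v)}\lambda_x(v,e).
\]
Each term of this finite sum is either independent of $x$ or equal to $k_e^2/x(v')$. Thus $\Phi$ is order preserving and $\Phi(x)\le1$. For $x_0(v):=\lambda(v,o(v))$, subnormality says that $x_0\le\Phi(x_0)$. So the iterates $\Phi^n(x_0)$ increase to a Borel function $x$ with $\Phi(x)=x$. This equation says that $\lambda_x$ is normal on $\Vf$.
\end{proof}

\begin{lem}\label{lem:rigid}
Let $\lambda$ and $\lambda'$ be subnormal labelings, with $\lambda$ normal on $\Vr$. Then $\lambda=\lambda'$ almost everywhere over $\Vr$.
\end{lem}

\begin{proof}
Let $W$ be the set of $v\in\Vr$ such that $\lambda(v,e)>\lambda'(v,e)$ for some $e\ni v$, and let $o(v)$ be the first such edge. For $e=o(v)$, the product condition gives $\lambda(v',e)<\lambda'(v',e)$. The sum of $\lambda$ at $v'$ is $1$, while that of $\lambda'$ is at most $1$. Hence $v'\in W$ and $o(v')\ne e$. So $o$ is an exit map on $W$, and $W$ is null. Every edge over $\Vr$ on which the labelings differ has an endpoint in $W$.
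\end{proof}

Let $\mathsf k$ be the adjacency matrix of a tree component, with entries $k_e$. We call the component \textbf{recurrent} for $k$ if $\sum_n\mathsf k^n(v,v)=\infty$ for one, equivalently for every, vertex $v$. Otherwise we call it \textbf{transient}.

\begin{lem}\label{lem:recurrent}
A subnormal labeling is normal on $\Vr$ if and only if almost every component of $\Vr$ is recurrent for $k$.
\end{lem}

\begin{proof}
On a tree component, $\pi(v,v'):=\lambda(v,e)$ is an irreducible substochastic matrix. A closed walk in a tree crosses each edge equally often in both directions, so $\pi^n(v,v)=\mathsf k^n(v,v)$. If some row sum of $\pi$ is less than $1$, the chain is killed with positive probability before returning, and the component is transient.

Conversely, suppose that $\pi$ is stochastic. Then finite components are recurrent. On a two-ended tree, $\pi$ is the random walk for conductances $\gamma_e$. These are unique up to a common factor, and their ratios are Borel. The walk is transient if and only if $\sum\gamma_e^{-1}$ converges along at least one half of the line. If it converges along exactly one half, select that end. If it converges along both, only finitely many edges of the line have minimal conductance. Take the first of them, $e$, and select the end on the side of $e_X$. So the transient components lie in $O$, up to a null set, and Lemma \ref{lem:geometry} concludes the proof.
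\end{proof}

\section{Loop parameters and the range of the index}\label{sec:main}

Assume now that $Z_X$ and $Z_Y$ act faithfully on $P$, i.e., that there are no isolated vertices. This is automatic in $\vNMor$. Invariant sets then correspond to the projections of $Z_X\cap Z_Y$, the intersection being taken in $P$. Let $z$ be the projection corresponding to $\Vr$.

\begin{thm}\label{thm:main}
Let $a\in Z_X$ and $b\in Z_Y$ be positive and invertible. The following are equivalent:
\begin{itemize}
\item[$(i)$] There is a solution of the conjugate equations with $r'^*r'=a$ and $\rbar'^*\rbar'=b$.
\item[$(ii)$] $Da^{-1}D^*\le b$, and every $b'\in Z_Y$ with $Da^{-1}D^*\le b'\le b$ satisfies $b'z=bz$.
\item[$(iii)$] $Da^{-1}D^*\le b$, and almost every component of $\Vr$ is recurrent for the weights \eqref{eq:k}.
\end{itemize}
If $h$ is the parameter of a solution as in $(i)$, then $hz$ is determined by $a$ and $b$.
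\end{thm}

\begin{proof}
We first show that $Pz=Qz$. Otherwise there are $i\ne j$ and a non-zero partial isometry $y\in p_iPp_jz$. As $Z_X$ and $Z_Y$ act centrally, $yy^*$ and $y^*y$ have the same supports and induce the same isomorphism $\vartheta$. Thus $\theta_i=\theta_j$ on a non-null subset of $\Vr$. This gives parallel edges, contradicting Lemma \ref{lem:geometry}.

Assume $(i)$, with parameter $h$. Then $Da^{-1}D^*\le b$ by Proposition \ref{prop:schur}. By \eqref{eq:compress} and $h_Qz=hz$, the labeling given by $h_Q$ is subnormal, and it is normal on $\Vr$. Lemma \ref{lem:recurrent} gives $(iii)$, and Lemma \ref{lem:rigid} gives the uniqueness of $hz$.

To prove $(ii)$, let $b'$ be as stated. Replacing it by $(b+b')/2$, we may assume it invertible. By Proposition \ref{prop:schur} there is $h'\in Q$ with $\varphi(h')\le a$ and $\psi(h'^{-1})\le b'\le b$. Then $h'z=hz$ by Lemma \ref{lem:rigid}. Hence $bz=\psi(h'^{-1})z\le b'z$, so $b'z=bz$.

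Conversely, let $Da^{-1}D^*\le b$. By Proposition \ref{prop:schur} there is $h\in Q$ with $\varphi(h)\le a$ and $\psi(h^{-1})\le b$. Multiplying $h$ by $a\varphi(h)^{-1}\ge1$, we may assume that $\varphi(h)=a$. By Lemma \ref{lem:fill} we may also assume that $b':=\psi(h^{-1})$ agrees with $b$ on $1-z$. Proposition \ref{prop:schur} gives $Da^{-1}D^*\le b'\le b$. So $b'z=bz$ under $(ii)$. Under $(iii)$, the same equality follows from Lemma \ref{lem:recurrent}. In both cases the solution with parameter $h$ has loop parameters $a$ and $b$.
\end{proof}

We now turn to expectations. Let $\N\subset\M$ have finite index, meaning that some $E$ in the set $\E(\M,\N)$ of normal faithful expectations has bounded index. Tensoring with $B(\ell^2)$ does not change the centers, the relative commutant, the set of expectations or their indices \cite[Rmk.~5.1]{Gio22}. So we may take $\N$ and $\M$ properly infinite. Let $\iota:\N\to\M$ be the inclusion morphism and $\iotabar$ its conjugate in $\vNMor$. By \cite[Thm.~6.6, Cor.~6.10]{Gio22}, the finite index expectations are exactly the maps
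\[
E=\iota\big((r'^*r')^{-1}r'^*\iotabar(\slot)r'\big),\qquad\text{with}\qquad \Ind(E)=\rbar'^*\iota(r'^*r')\rbar',
\]
where $(r',\rbar')$ is a solution for $\iota$ and $\iotabar$. Applying (F1) with $g=\iota(r'^*r')^{-1/2}$, we can arrange $r'^*r'=1$ without changing $E$.

Take $\rho=\iota$, so that $Z_X=Z(\N)$, $Z_Y=Z(\M)$ and $P=\N'\cap\M$. A unitary of $\End(\iotabar)$ does not affect $E$. So the finite index expectations correspond bijectively to the positive invertible $h\in\N'\cap\M$ with $\varphi(h)=1$, and
\begin{equation}\label{eq:Eh}
E_h|_{\N'\cap\M}=\varphi(h\slot),\qquad \Ind(E_h)=\psi(h^{-1}).
\end{equation}
Proposition \ref{prop:schur} and Theorem \ref{thm:main}, with $a=1$, now give the range of the index.

\begin{cor}\label{cor:index}
Let $\N\subset\M$ be any finite index inclusion, and let $c\in Z(\M)$ be positive and invertible.
\begin{itemize}
\item[$(i)$] There is $E\in\E(\M,\N)$ with $\Ind(E)\le c$ if and only if $DD^*\le c$. In particular,
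\[
[\M:\N]_0=\|D\|^2 .
\]
\item[$(ii)$] There is $E\in\E(\M,\N)$ with $\Ind(E)=c$ if and only if $DD^*\le c$ and every $c'\in Z(\M)$ with $DD^*\le c'\le c$ satisfies $c'z=cz$. The second condition can be replaced by recurrence of almost every component of $\Vr$ for the weights $d_e\,c(e_Y)^{-1/2}$.
\item[$(iii)$] The restriction of a finite index expectation to $\M z$ is determined by its index.
\end{itemize}
\end{cor}

Let $E$ have finite index and let $y\in Z(\N)\cap Z(\M)$ be a projection. By $(ii)$, $\Ind(E)+y$ is again an index if and only if $yz=0$. So $z$, like $D$, does not depend on the partition $\{p_j\}$.

\begin{cor}\label{cor:scalar}
Let $\N\subset\M$ be connected with finite index. Let $I$ be the set of real numbers $t$ such that $\Ind(E)=t1$ for some $E\in\E(\M,\N)$. Exactly one of the following holds:
\begin{itemize}
\item[$(a)$] $z=0$. Then $I=[\,\|D\|^2,\infty)$.
\item[$(b)$] The graph is a finite tree. Then $I=\{\|D\|^2\}$.
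\item[$(c)$] Almost all components are two-ended trees, and no end can be chosen measurably. Then $I=\{\|D\|^2\}$ if almost all components are recurrent for the weights $d_e/\|D\|$, and $I=\emptyset$ otherwise.
\end{itemize}
A solution with $r'^*r'=\|D\|1$ and $\rbar'^*\rbar'=\|D\|1$ exists if and only if $I\ne\emptyset$.
\end{cor}

\begin{proof}
By connectedness, every invariant Borel set is null or conull. In particular $z\in\{0,1\}$, and if almost all components are finite then a single one is conull. The trichotomy thus follows from Lemma \ref{lem:geometry}. Now apply Corollary \ref{cor:index}. When $z=1$, no scalar larger than $\|D\|^2$ is an index. In case $(b)$, the matrix with entries $d_e/\|D\|$ has Perron--Frobenius eigenvalue $1$, so the tree is recurrent. The last statement follows by rescaling $r'$ and $\rbar'$ by inverse scalars.
\end{proof}

\begin{rmk}
Case $(c)$ requires diffuse centers, since an atom would make a single component conull. The Q-system attached to a solution in \cite[Thm.~7.5]{Gio22} has unit $w=r'$ and multiplication $x=\iotabar(\rbar')^*$. Hence Theorem \ref{thm:main} also determines the possible values of $w^*w$ and $xx^*$ for these Q-systems.
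\end{rmk}

\section{An inclusion without expectations of scalar index}\label{sec:examples}

Take a bipartite Borel graph $(V_X\sqcup V_Y,\Gamma)$ of bounded degree, without parallel edges or isolated vertices, and a measure on its vertices for which every null set lies in an invariant null set. Put
\[
\N:=L^\infty(V_X)\ \subset\ \M:=\int_{V_Y}^\oplus B\big(\ell^2\{e:e_Y=w\}\big),
\]
where $f\in\N$ acts as the diagonal matrix with entries $f(e_X)$. The algebras $\N$ and $Z(\M)$ generate the diagonal $L^\infty(\Gamma)$, which therefore equals $\N'\cap\M$.

Let $\lambda_e$ be bounded away from $0$, with $\sum_{e_X=v}\lambda_e=1$. Then $E_\lambda(m)(v):=\sum_{e_X=v}\lambda_em_{ee}$ is an expectation. Split $\Gamma$ into finitely many Borel matchings. The fields of matrix units $\lambda_e^{-1/2}u_{e'e}$, with $e$ and $e'$ running over two given matchings, form a Pimsner--Popa basis $\{m_i\}$. The dual operator-valued weight is $E_\lambda^{-1}(y)=\sum_im_iym_i^*$ for $y\in\N'$, cf.\ \cite[Thm.~3.5, Rmk.~3.8]{BDH88}. For $f\in\N$ this gives
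\begin{equation}\label{eq:typeI}
E_\lambda^{-1}(f)(w)=\sum_{e_Y=w}\frac{f(e_X)}{\lambda_e},\qquad \Ind(E_\lambda)(w)=\sum_{e_Y=w}\frac1{\lambda_e}.
\end{equation}
The matchings are elementary projections, so the graph of the inclusion is the given one. By \eqref{eq:Eh}, every finite index expectation is some $E_\lambda$, with $\lambda=dh$ and index $\sum d_e^2/\lambda_e$. Comparing with \eqref{eq:typeI} and using $d\ge1$, we get $d=1$.

\begin{thm}\label{thm:example}
There is a connected inclusion $\N\subset\M$, with $\N$ abelian and $\M$ of finite type $I$, such that $[\M:\N]_0=5$ and no $E\in\E(\M,\N)$ has finite scalar index. In particular, no solution of its conjugate equations has both loop parameters scalar.
\end{thm}

\begin{proof}
Let $\Omega:=\{0,1\}^\ZZ$ with the uniform product measure. Define involutions by $(f_ix)_n:=x_{i-n}$ for $i=0,1$. Then $f_0f_1$ is the Bernoulli shift, and the infinite dihedral group $\langle f_0,f_1\rangle$ acts freely almost everywhere. Put
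\[
V_Y:=\Omega/f_0,\qquad U:=\{[x]\in V_Y:x_0=1\},\qquad V_X:=\Omega/f_1\ \sqcup\ U .
\]
Each $x\in\Omega$ is an edge joining its classes in $\Omega/f_1$ and $\Omega/f_0$. In addition, each $w\in U\subset V_Y$ is joined to its copy in $V_X$. The component of the edge $x$ is a line whose $V_Y$-vertices are indexed by $n\in\ZZ$, with a leaf attached at $n$ exactly when $x_n=1$. The shift is ergodic, so the inclusion is connected.

Suppose that an end could be chosen measurably. Let $A\subset\Omega$ be the set of edges that are crossed from $V_X$ to $V_Y$ when moving towards this end. Then $f_0A=f_1A=\Omega\setminus A$. So $A$ is shift invariant and has measure $1/2$, which is impossible. Hence $z=1$.

Let $E_0$ be given by $\lambda=1/2$ on the line and $\lambda=1$ on the leaves. By \eqref{eq:typeI}, $\Ind(E_0)=4+1_U\le5$.

Now let $E_\lambda$ be any finite index expectation. For every $n$, almost every component contains $n$ consecutive vertices of $U$. Sum \eqref{eq:typeI} over them. The leaves contribute $n$. Each of the $n-1$ vertices lying between them contributes $s^{-1}+(1-s)^{-1}\ge4$, for some $s\in(0,1)$. So $n\|\Ind(E_\lambda)\|\ge5n-4$ for all $n$, and $[\M:\N]_0=5$.

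If a scalar $t$ were an index, then $t\ge5$ and $DD^*\le4+1_U\le t$. As $z=1$, Corollary \ref{cor:index}$(ii)$ would force $t=4+1_U$, which is not a scalar.
\end{proof}

Without the leaves, the same construction gives case $(c)$ of Corollary \ref{cor:scalar} with $I=\{4\}$. So both alternatives in $(c)$ occur.

\begin{rmk}
The minimal index depends on the measure class, and not only on the components. A single $3$-regular tree has $\|D\|^2=(2\sqrt2)^2=8$. Consider instead the graph with edge set $\Omega$ and vertex set $\Omega/\ZZ_3\sqcup\Omega/\ZZ_3$, for a free probability measure preserving action of $\ZZ_3*\ZZ_3$ on $\Omega$. All its components are $3$-regular trees. But $D1=3$, and $\lambda=1/3$ has index $9$, so $\|D\|^2=9$.

The single tree also bears on \cite[Problem 4.1]{Gio19}, which asks for a canonical minimal expectation with scalar index when the centers are atomic. Minimal expectations of scalar index $8$ exist by Corollary \ref{cor:scalar}. None of them is invariant under all automorphisms of the inclusion: these act transitively on the edges, so invariance forces $\lambda=1/3$ and index $9$.
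\end{rmk}

\section{Iterated dual expectations}\label{sec:iterated}

The dual of a finite index expectation is $E':=\Ind(E)^{-1}E^{-1}\in\E(\N',\M')$. Let $E^{(n)}$ be the $n$-th iterated dual. By \cite[Prop.~4.4]{Gio22}, $E''=E$ if and only if $\Ind(E)\in Z(\N)\cap Z(\M)$. So in the inclusion of Theorem \ref{thm:example}, no finite index expectation equals its bidual. It is asked in \cite[Sec.~4]{Gio22} whether $\Ind(E^{(n)})$ always converges for connected inclusions.

\begin{prop}
There are a connected inclusion with atomic centers and a finite index expectation $E$ such that $\Ind(E^{(n)})$ does not converge in the weak operator topology.
\end{prop}

\begin{proof}
For any finite index $E$, put $T_n:=E$ for even $n$ and $T_n:=E^{-1}$ for odd $n$. Define $x_{-1}=x_0:=1$ and $x_{n+1}:=T_{n+1}(x_n)$. By \cite[Lem.~4.2]{Gio22}, $(F')^{-1}=F(\Ind(F)\slot)$ for every finite index expectation $F$. Induction on $n$ then gives
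\[
E^{(n)}=x_n^{-1}T_n(x_{n-1}\slot),\qquad (E^{(n)})^{-1}=x_{n-1}^{-1}T_{n+1}(x_n\slot),\qquad \Ind(E^{(n)})=\frac{x_{n+1}}{x_{n-1}} .
\]

Apply the construction of Section \ref{sec:examples} to the line $\ZZ$, with $V_X$ the even and $V_Y$ the odd integers. Define
\[
g(i):=\max\Big(0,\ \sup_{l\ge1}\big(l!-|i-2\,l!|\big)\Big),\qquad u(2i+1):=25^{g(i)},\qquad u(2i):=u(2i-1)+u(2i+1).
\]
On the edge joining an even $v$ to an odd $w$, put $\lambda:=u(w)/u(v)$. Since $g$ is $1$-Lipschitz, $\lambda\ge1/26$, and $E:=E_\lambda$ has finite index. By \eqref{eq:typeI}, both $E$ and $E^{-1}$ act on the centers as $u^{-1}\mathsf Au$, where $\mathsf A$ is the adjacency matrix of $\ZZ$. As $u(0)=2$, we get
\[
x_{2n}(0)=\frac12\sum_{|i|\le n}\binom{2n}{n+i}u(2i).
\]
For $n=2\,l!$, the term $i=n$ gives $x_{2n}(0)\ge\frac12\,25^{\,l!}=\frac12\,5^n$. For $n=(l+1)!$, we have $g\le l!$ on $(-\infty,n]$, so $x_{2n}(0)\le4^n\,25^{\,l!}$. Therefore
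\[
\liminf_n x_{2n}(0)^{1/n}\le4<5\le\limsup_n x_{2n}(0)^{1/n}.
\]
It follows that the ratios $\Ind(E^{(2n+1)})(0)=x_{2n+2}(0)/x_{2n}(0)$ do not converge. Since $0$ is an atom of $Z(\N)$, this proves the claim.
\end{proof}

\end{document}
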